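\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[The complete unital Crouzeix--Palencia lemma]{The constant in the complete unital Crouzeix--Palencia lemma is at most $7/3$, and is not $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ransford and Schwenninger showed that $1+\sqrt2$ is sharp in the abstract Crouzeix--Palencia lemma, and asked whether a unitality hypothesis lowers it to $2$. For scalar functions this is now known to be true. For matrix-valued functions the best known bound has remained $1+\sqrt2$, and Clou\^atre, Ostermann and Ransford conjectured the value $2$. We prove the bound $7/3$. We also disprove the conjecture for uniform algebras, by showing that the best constant for them is at least $(9+4\sqrt2)/7=2.0938\ldots$.
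\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a unital operator algebra, $\theta:\A\to B(H)$ a bounded unital homomorphism, and $\alpha:\A\to\A$ an antilinear map with $\alpha(1)=1$. Define the linear maps
\[
K(a)=\alpha(a)^*,\qquad \Phi(a)=\tfrac12\bigl(\theta(a)+\theta(\alpha(a))^*\bigr).
\]
Call $(\A,\theta,\alpha)$ \emph{admissible} if $K$ and $\Phi$ are completely contractive. The basic example, due to Crouzeix and Palencia \cite{CP}, is $\A=A(\Omega)$ and $\theta(f)=f(T)$, where $\Omega$ is a smooth convex domain containing the closed numerical range of $T$, and $\alpha(f)$ is the Cauchy transform of $\bar f$. Put
\[
\mathbf C=\sup\{\|\theta\|_{\cb}:(\A,\theta,\alpha)\text{ is admissible and }\A\text{ is a uniform algebra}\}.
\]

For uniform algebras, $K$ is completely contractive exactly when all entrywise amplifications of $\alpha$ are contractive. For noncommutative algebras these two conditions differ by a transpose. We use the one that passes from $\A$ to $M_N(\A)$, whereas \cite{ACV} uses the entrywise one.

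\subsection*{Previous results}
Ransford and Schwenninger \cite{RS} isolated the abstract lemma behind \cite{CP}. It gives $\|\theta\|\le1+\sqrt2$ without using $\alpha(1)=1$, and they showed that it is then sharp. They asked whether unitality gives the constant $2$. Clou\^atre, Ostermann and Ransford \cite{COR} stated this as a conjecture, in a scalar form and in a completely bounded form \cite[Conjecture~6.1]{COR}. They proved $\|\theta\|_{\cb}\le1+\sqrt2$.

The scalar problem is now solved. Jin \cite{Jin} and Lorist and Schwenninger \cite{LS} proved Crouzeix's conjecture. Badea, O'Loughlin and Virtanen \cite{BOV} proved the scalar conjecture of \cite{COR}, namely $\|\theta\|\le2$ for uniform algebras; see also \cite{ACV}.

The complete Crouzeix conjecture was proved by OpenAI \cite{OAI}, and Putinar and Tsikalas \cite{PT} extended the method to other domains. These proofs use Faber series or other auxiliary Hilbert function spaces, and do not treat a general $\alpha$. For the abstract complete problem, the bound $2$ is known when $\alpha$ has scalar range (Hartz and McCarthy \cite{HM}). \AA hag, Czy\.z and Virtanen \cite{ACV} proved it for quotients of uniform algebras when $\dim H\le3$, and for digraph algebras. They also gave a counterexample with a noncommutative algebra and noncommutative range, for which they show $\|\theta\|\ge2.0027\ldots$. To my knowledge the conjecture has remained open for uniform algebras, the known bounds being
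\[
2\le\mathbf C\le1+\sqrt2 .
\]

\subsection*{New results}
We improve both bounds:
\[
\boxed{\ \frac{9+4\sqrt2}{7}\le\mathbf C\le\frac73\ }
\]

\begin{theorem}\label{A}
Let $\A$ be any unital operator algebra, and let $\theta$ and $\alpha$ be as above. If $K$ and $\Phi$ are $2$-contractive, then $\|\theta\|<7/3$. If $(\A,\theta,\alpha)$ is admissible, then $\theta$ is completely bounded and $\|\theta\|_{\cb}\le7/3$.
\end{theorem}

The hypothesis $\alpha(1)=1$ is essential. In the example of \cite[\S3]{RS}, both $K$ and $\Phi$ are completely contractive and $\|\theta\|=1+\sqrt2$.

Let $\Omega_n=\{(Z_1,Z_2)\in M_n\times M_n:\|Z_1\|<1,\ \|Z_2\|<1\}$. This is a bounded convex domain in $\C^{2n^2}$. Let $A(\Omega_n)$ be the uniform algebra of functions continuous on $\overline{\Omega_n}$ and holomorphic on $\Omega_n$.

\begin{theorem}\label{B}
For every $c<(9+4\sqrt2)/7$ there are $n$ and an admissible triple $(A(\Omega_n),\theta,\alpha)$ with $\dim H<\infty$ and $\|\theta\|_{\cb}>c$. One can take $\alpha$ multiplicative, and $\theta$ the functional calculus of a tuple of commuting nilpotent matrices.
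\end{theorem}

Thus the completely bounded conjecture of \cite{COR} fails for uniform algebras. In particular, the theorem of \cite{BOV} has no complete analogue with constant $2$, and the three-dimensional theorem of \cite{ACV} does not extend to all dimensions. We do not determine $\mathbf C$ exactly, and we do not decide whether the complete constant is $2$ for $A(\Omega)$ with $\Omega\subset\C$.

\subsection*{Standard facts}
We use the following results from \cite[Chapters 4, 7 and 8]{Pau}. Here $\A$ is a unital subalgebra of a $C^*$-algebra $\mathcal B$, and $\sigma$ denotes a unital $*$-representation of $\mathcal B$.
\begin{itemize}
\item[(F1)] (Smith.) A $2$-contractive map $\A\to M_2$ is completely contractive.
\item[(F2)] (Arveson, Stinespring.) A unital map $\A\to B(H)$ is completely contractive if and only if it extends to a completely positive map on $\mathcal B$. It then has the form $X^*\sigma(\cdot)X$ with $X$ an isometry.
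\item[(F3)] (Wittstock, Paulsen.) A completely bounded map $E:\A\to B(H)$ has the form $X^*\sigma(\cdot)Y$ with $\|X\|^2=\|Y\|^2=\|E\|_{\cb}$. For a functional, $\|E\|_{\cb}=\|E\|$.
\end{itemize}
Inner products are linear in the first variable.

\section{Proof of Theorem \ref{A}}

The second assertion follows from the first, applied to $M_N(\A)$, $\theta^{(N)}$ and $\alpha_N([a_{ij}])=[\alpha(a_{ji})]$. Indeed, the maps associated with this triple are $K^{(N)}$ and $\Phi^{(N)}$.

To prove the first assertion, suppose that $\kappa:=\|\theta\|\ge7/3$. We use the orthogonality of extremal vectors, which goes back to Crouzeix (see \cite{CGL,HM}), and an error vector in a dilation, as in \cite{LS}. In place of the commutativity used in \cite{LS}, we test the hypotheses on the words $b,ab,ba,aba$, where $a$ is extremal and $b=-\alpha(a)$.

\subsection*{Step 1: reduction to $2\times2$ matrices}
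Replace $\A$ by $\ell^\infty(\A)$ and $H$ by a Hilbert space ultrapower, with $\theta$ and $\alpha$ acting coordinatewise. This preserves $\kappa$ and the hypotheses. So we may assume that there are $a\in\A$ with $\|a\|\le1$ and unit vectors $x,y$ with $\langle\theta(a)x,y\rangle=\kappa$. Then
\[
\theta(a)x=\kappa y,\qquad\theta(a)^*y=\kappa x .
\]
The functional $c\mapsto\kappa^{-1}\langle\theta(c)x,y\rangle$ has norm $1$. By (F3) it equals $\langle\sigma(c)\xi,\eta\rangle$ for unit vectors $\xi,\eta$. Its value at $a$ is $1$, so $\sigma(a)\xi=\eta$ and $\sigma(a)^*\eta=\xi$. Evaluating it at $c$, $ac$, $ca$ and $aca$ gives
\begin{align*}
\langle\theta(c)x,y\rangle&=\kappa\langle\sigma(c)\xi,\eta\rangle,&
\langle\theta(c)x,x\rangle&=\langle\sigma(c)\xi,\xi\rangle,\\
\langle\theta(c)y,y\rangle&=\langle\sigma(c)\eta,\eta\rangle,&
\langle\theta(c)y,x\rangle&=\kappa^{-1}\langle\sigma(c)\eta,\xi\rangle .
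\end{align*}
For $c=1$ we get $\langle x,y\rangle=\kappa\langle\xi,\eta\rangle=\kappa^{-1}\langle\xi,\eta\rangle$. Hence $x\perp y$ and $\xi\perp\eta$.

Let $\pi$ be the compression of $\sigma$ to the span of $\xi,\eta$, written in that basis. Let $\Phi'$ be the compression of $\Phi$ to the span of $x,y$, written in that basis. Put $\Psi(c)=\pi(K(c))=\pi(\alpha(c))^*$. By (F1), the maps $\pi,\Phi',\Psi:\A\to M_2$ are unital complete contractions. The four identities above give
\begin{equation}\label{block}
2\Phi'=\begin{pmatrix}\pi_{11}+\Psi_{11}&\kappa^{-1}\pi_{12}+\kappa\Psi_{12}\\
\kappa\pi_{21}+\kappa^{-1}\Psi_{21}&\pi_{22}+\Psi_{22}\end{pmatrix}.
\end{equation}
Put $b=-\alpha(a)$ and $\delta=\re\pi_{12}(b)=-\re\Psi_{21}(a)$. Then $\|b\|\le1$ and $\delta\le1$. By \eqref{block},
\begin{equation}\label{delta}
2\re\Phi'_{21}(a)=\kappa-\delta/\kappa\le2,\qquad\text{so}\qquad\delta\ge\kappa(\kappa-2)\ge\tfrac79 .
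\end{equation}

\subsection*{Step 2: an upper bound for $\delta$}
For a unital complete contraction $\Lambda:\A\to M_2$ and real numbers $u,v$, put
\[
B_\Lambda(u,v)=\Lambda_{21}(aba)+u\Lambda_{22}(ab)+v\Lambda_{11}(ba)+uv\Lambda_{12}(b).
\]
By (F2), $\Lambda_{ij}(c)=\langle\sigma'(c)e_j,e_i\rangle$ for a $*$-representation $\sigma'$ and orthonormal vectors $e_1,e_2$. Therefore
\[
B_\Lambda(u,v)=\bigl\langle\sigma'(b)(\sigma'(a)e_1+ue_2),\ \sigma'(a)^*e_2+ve_1\bigr\rangle .
\]
With $t=\re\Lambda_{21}(a)\in[-1,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|B_\Lambda(u,v)|\le(1+u^2+2ut)^{1/2}(1+v^2+2vt)^{1/2}.
\end{equation}
For $\Lambda=\pi$ the same formula gives $B_\pi(u,v)=(1+u)(1+v)\pi_{12}(b)$. By \eqref{block},
\[
\kappa B_\pi(u/\kappa,v/\kappa)=2B_{\Phi'}(u,v)-\kappa^{-1}B_\Psi(\kappa u,\kappa v).
\]
Set $u=-1$ and $v=1/\kappa$, take real parts, and use \eqref{delta} and \eqref{CS}. This yields
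\[
(\kappa-1)(1+\kappa^{-2})\,\delta\le2(1+\kappa^{-1})\sqrt{2-\kappa+\delta/\kappa}+\kappa^{-1}(1+\kappa)\sqrt{2-2\delta},
\]
that is,
\[
\frac{\kappa-1}{\kappa+1}\Bigl(\kappa+\frac1\kappa\Bigr)\delta\le2\sqrt{2-\kappa+\delta/\kappa}+\sqrt{2-2\delta}.
\]
Since $\delta>0$, the left side increases with $\kappa$ and the right side decreases. So the inequality also holds with $7/3$ in place of $\kappa$. For $z\ge0$ we have $2\sqrt z\le6z+\frac16$ and $\sqrt z\le\frac78z+\frac27$. Hence
\[
\frac{116}{105}\,\delta\le6\Bigl(\frac{3\delta}7-\frac13\Bigr)+\frac16+\frac78(2-2\delta)+\frac27=\frac{23}{28}\,\delta+\frac{17}{84}.
\]
This says $\frac{17}{60}\delta\le\frac{17}{84}$, so $\delta\le\frac57<\frac79$, contradicting \eqref{delta}. \qed

\section{Proof of Theorem \ref{B}}

We first write down a linear map $\theta_\Delta$ that has large completely bounded norm and satisfies the hypothesis on $\Phi$ with a margin independent of $n$. This map is not multiplicative. We then show that, for large $n$, its direct sum with a unital complete contraction is close to a homomorphism. The margin absorbs the error.

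Throughout this section, $\A=A(\Omega_n)$. For $f\in C(\overline{\Omega_n})$ put $f^t(z)=f(e^{it}z)$. For $f\in\A$, the homogeneous part of degree $k$ is $f_k=\int_0^{2\pi}e^{-ikt}f^t\,\frac{dt}{2\pi}$. The maps $f\mapsto f_k$ are completely contractive, and the polynomials are dense in $\A$.

Let $\mu$ be Haar probability measure on $U(n)\times U(n)\subset\overline{\Omega_n}$. We denote points of this set by $(F,G)$. By rotation invariance, $\int f\,d\mu=f(0)$ for $f\in\A$.

\subsection{A perturbation lemma}
For linear maps $\A\to B(H)$, write $\Lambda\succeq\Lambda'$ if $\Lambda-\Lambda'$ extends to a completely positive map on $C(\overline{\Omega_n})$. Let $\ev(f)=f(0)I$. For a bounded operator-valued linear map $E$ on $\A$ with $E(1)=0$, put
\[
\|E\|_\Sigma=\sum_{k\ge1}\|f\mapsto E(f_k)\|_{\cb}.
\]
If this is finite, then $E(f)=\sum_kE(f_k)$ by density of the polynomials, and so $\|E\|_{\cb}\le\|E\|_\Sigma$.

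\begin{lemma}\label{pert}
\textup{(a)} If $E:\A\to B(H)$ is bounded, $E(1)=0$ and $\|E\|_\Sigma<\infty$, then $E\succeq-2\|E\|_\Sigma\,\ev$.

\textup{(b)} If $\Lambda\succeq0$ is unital and $0<r<1$, then the map $\Lambda_r(f)=\Lambda(f(r\,\cdot))$ satisfies $\Lambda_r\succeq\frac{1-r}{1+r}\ev$.
\end{lemma}

\begin{proof}
(a) By summing over $k$, we may assume that $E(f)=E(f_k)$ for one $k\ge1$. Write $E=X^*\sigma(\cdot)Y$ as in (F3). The map
\[
f\mapsto\int_0^{2\pi}(e^{ikt}X+Y)^*\sigma(f^t)(e^{ikt}X+Y)\,\frac{dt}{2\pi}
\]
is completely positive on $C(\overline{\Omega_n})$. On $\A$ it equals $f(0)(X^*X+Y^*Y)+E(f)$. Now add the completely positive map $f\mapsto f(0)(2\|E\|_{\cb}I-X^*X-Y^*Y)$.

(b) On $\A$ we have $\ev(f)=\int\Lambda(f^t)\frac{dt}{2\pi}$ and $\Lambda_r(f)=\int P_r(t)\Lambda(f^t)\frac{dt}{2\pi}$, where $P_r$ is the Poisson kernel. The claim follows from $P_r\ge\frac{1-r}{1+r}$.
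\end{proof}

\subsection{The model}
Fix $\kappa$ with $2<\kappa<(9+4\sqrt2)/7$, and put
\[
\tau=3-2\sqrt2,\qquad s=\kappa\tau<1,\qquad\lambda=\tau/\kappa .
\]
For $0<r\le1$ let
\[
p=\frac1{1+r\kappa\tau},\qquad q=\frac1{1+\tau^2},\qquad\gamma=p+q-1-\frac{(\kappa-r\tau)p}{2}.
\]
At $r=1$ we have
\[
2(1+\kappa\tau)(1+\tau^2)\gamma=(1+\tau)\bigl[(2-\tau+\tau^2)-\kappa(1-\tau+2\tau^2)\bigr].
\]
This is positive, because
\[
\frac{2-\tau+\tau^2}{1-\tau+2\tau^2}=\frac{16-10\sqrt2}{32-22\sqrt2}=\frac{9+4\sqrt2}{7}.
\]
Fix $r\in(\lambda,1)$ so close to $1$ that $\gamma>0$. None of these constants depends on $n$. Define
\[
\alpha(f)(Z_1,Z_2)=\overline{f(-rZ_2^*,-\lambda Z_1^*)} .
\]
This map $\A\to\A$ is unital, antilinear and multiplicative, and $\alpha(f_k)=\alpha(f)_k$. The associated map $K$ is composition with a continuous self-map of $\overline{\Omega_n}$, so it is completely contractive.

Let $U=\left(\begin{smallmatrix}0&F\\G&0\end{smallmatrix}\right)$, a unitary $2n\times2n$ matrix. We write $\diag(d_1,d_2)$ for $d_1I_n\oplus d_2I_n$. If $D=\diag(d_1,d_2)$ is real, then
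\[
U^*D=\begin{pmatrix}0&d_2G^*\\d_1F^*&0\end{pmatrix},\qquad(U^*D)^2=d_1d_2\,U^{*2}.
\]
So for $|d_1d_2|<1$ the series $\sum_k(U^*D)^k$ converges uniformly, and we may define a unital linear map $\theta_D:\A\to M_{2n}$ by
\[
\theta_D(f)=\int f\,(I-U^*D)^{-1}\,d\mu .
\]
Put $\Delta=\diag(\kappa,\tau)$ and $\Phi_0(f)=\frac12\bigl(\theta_\Delta(f)+\theta_\Delta(\alpha(f))^*\bigr)$.

\begin{lemma}\label{model}
For every $n$, we have $\|\theta_\Delta\|_{\cb}\ge\kappa$ and $\Phi_0\succeq\frac{\gamma}{16}\ev$.
\end{lemma}

\begin{proof}
The function $Z_1^{\mathsf T}\in M_n(\A)$ has norm $1$. Its image under $\theta_\Delta^{(n)}$ has the corner $\kappa\int F^{\mathsf T}\otimes F^*\,d\mu$. Each $F^{\mathsf T}\otimes F^*$ fixes $\sum_ie_i\otimes e_i$. This proves the first claim.

Let $\Delta'=\diag(r\tau,\lambda\kappa)=\diag(r\tau,\tau)$. Since $\mu$ is invariant under $(F,G)\mapsto(G^*,F^*)$,
\begin{align*}
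\theta_\Delta(\alpha(f))^*&=\int f(-rG^*,-\lambda F^*)\Bigl(I-\begin{pmatrix}0&\kappa F\\\tau G&0\end{pmatrix}\Bigr)^{-1}d\mu\\
&=\int f(-rF,-\lambda G)\Bigl(I-\begin{pmatrix}0&\kappa G^*\\\tau F^*&0\end{pmatrix}\Bigr)^{-1}d\mu=\theta_{-\Delta'}(f).
\end{align*}
For the last equality, note that a monomial of bidegree $(i,j)$ in $(F,G)$ pairs only with terms of bidegree $(i,j)$ in $(F^*,G^*)$. The factors $-r$ and $-\lambda$ can therefore be moved onto $F^*$ and $G^*$.

We also have $\int f(I-DU)^{-1}d\mu=f(0)I$ for $D=\Delta$ and for $D=-\Delta'$. It follows that $\Phi_0(f)=\int f\rho\,d\mu$, where
\[
\rho=\re\bigl[(I-U^*\Delta)^{-1}+(I+\Delta'U)^{-1}-I\bigr].
\]
The bracket equals $(I+\Delta'U)^{-1}(I+\Delta'\Delta)(I-U^*\Delta)^{-1}$. Thus $\rho=\re M^{-1}$, where
\[
M=(I-U^*\Delta)P(I+\Delta'U),\qquad P=(I+\Delta'\Delta)^{-1}=\diag(p,q).
\]
Now $U^*\Delta P\Delta'U=U^*(I-P)U=\diag(1-q,1-p)$. Hence
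\[
\re M=(p+q-1)I-\re\bigl(U^*(\Delta-\Delta')P\bigr)
=(p+q-1)I-\frac{(\kappa-r\tau)p}2\begin{pmatrix}0&F\\F^*&0\end{pmatrix}\ge\gamma I .
\]
Since $\|M\|\le(1+\kappa)(1+\tau)<4$, we get $\rho=M^{-1}(\re M)(M^{-1})^*\ge\frac\gamma{16}I$. Integration against $\rho-\frac\gamma{16}I$ is therefore a completely positive extension of $\Phi_0-\frac\gamma{16}\ev$.
\end{proof}

\subsection{Alternating words in two Haar unitaries}
Let $\Hh_k\subset L^2(\mu;\C^n)$ be the space of $\C^n$-valued homogeneous holomorphic polynomials of degree $k$ in the entries of $F$ and $G$. These finite-dimensional spaces are mutually orthogonal. Let $W_k=FGFG\cdots$ be the alternating product with $k$ factors, with $W_0=I$. Let $V_k:\C^n\to\Hh_k$ be the isometry $\xi\mapsto W_k\xi$. Write $M_f$ for multiplication by a scalar function $f$ on $L^2(\mu;\C^n)$.

The next lemma says that the alternating words span an almost coinvariant subspace, in the completely bounded sense.

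\begin{lemma}\label{haar}
For each $L$ there is a constant $C_L$, independent of $n$, with the following property. If $j\ge0$, $k\ge1$ and $l=j+k\le L$, then the map
\[
\A\ni f\mapsto V_l^*M_{f_k}(I-V_jV_j^*)\big|_{\Hh_j}
\]
has completely bounded norm at most $C_L/n$.
\end{lemma}

\begin{proof}
The norm is at most $1$, so we may assume that $n$ is large. All implied constants depend only on $L$.

\emph{Moments.} Let $\V=M_n\oplus M_n$, with the matrix units $e^1_{ij},e^2_{ij}$ as an orthonormal basis. To a tensor $A\in\V^{\otimes m}$ associate a polynomial $[A]$, depending linearly on $A$, by the rules
\[
[e^1_{ij}]=\sqrt n\,F_{ij},\qquad[e^2_{ij}]=\sqrt n\,G_{ij},\qquad[A\otimes B]=[A][B].
\]
For $\sigma\in S_m$, let $P_\sigma$ permute the factors of $\V^{\otimes m}$. We claim that, for $m\le L$,
\begin{equation}\label{wick}
\langle[A],[B]\rangle_{L^2(\mu)}=\sum_{\sigma\in S_m}\langle P_\sigma A,B\rangle+O(1/n)\|A\|\|B\| .
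\end{equation}
This is a form of the Weingarten formula \cite{CS}, and we recall the proof. The operator $\int F^{\otimes m}\otimes\bar F^{\otimes m}d\mu$ is the orthogonal projection onto the invariant vectors. By Schur--Weyl duality, these are spanned by the unit vectors $u_\sigma=n^{-m/2}\sum_{\mathbf i}e_{\mathbf i}\otimes e_{\mathbf i\circ\sigma}$, whose Gram matrix is $I+O(1/n)$. So the projection is $\sum g_{\sigma\sigma'}u_\sigma u_{\sigma'}^*$, where $g=I+O(1/n)$ is the inverse Gram matrix. In coordinates,
\[
n^m\int\prod_{t=1}^mF_{i_tj_t}\overline{F_{i'_tj'_t}}\,d\mu
=\sum_{\sigma,\sigma'}g_{\sigma\sigma'}\,\mathbf 1_{\mathbf i'=\mathbf i\circ\sigma}\,\mathbf 1_{\mathbf j'=\mathbf j\circ\sigma'} .
\]
Each product of indicators is a permutation matrix on $M_n^{\otimes m}$. For $\sigma=\sigma'$ it permutes the tensor factors. This proves \eqref{wick} for tensors that involve only $F$, or only $G$.

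In general, split $\V^{\otimes m}$ into its $2^m$ summands $M_n^{\otimes m}$. For two summands with different numbers of $F$-factors, all the inner products in \eqref{wick} vanish. For two summands with the same number, \eqref{wick} follows from the independence of $F$ and $G$.

Formula \eqref{wick} is an operator norm estimate, so it also holds for tensors with coefficients in $\C^n$. Every homogeneous polynomial is $[A]$ for some symmetric tensor $A$. For large $n$, \eqref{wick} gives
\begin{equation}\label{below}
\|A\|\le2\|[A]\|_{L^2(\mu)}\qquad(A\text{ symmetric}).
\end{equation}
Finally, $W_m\xi=[\Gamma_m\xi]$, where $\Gamma_m:\C^n\to\C^n\otimes\V^{\otimes m}$ is the isometry
\[
\Gamma_me_{i_m}=n^{-m/2}\sum_{i_0,\dots,i_{m-1}}e_{i_0}\otimes e^1_{i_0i_1}\otimes e^2_{i_1i_2}\otimes e^1_{i_2i_3}\otimes\cdots .
\]

\emph{Reduction to tensors.} Let $(f_{ab})\in M_N(\A)$ be homogeneous of degree $k$ and of norm at most $1$. Let $h_b\in\Hh_j\ominus V_j\C^n$ and $\xi_a\in\C^n$ satisfy $\sum\|h_b\|^2\le1$ and $\sum\|\xi_a\|^2\le1$. We must show that
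\[
Q:=\sum_{a,b}\langle f_{ab}h_b,V_l\xi_a\rangle=O(1/n).
\]
Write $f_{ab}=[A_{ab}]$ and $h_b=[B_b]$, where $A_{ab}\in\V^{\otimes k}$ and $B_b\in\C^n\otimes\V^{\otimes j}$ are symmetric in their $\V$-factors. Put $D_b=\sum_aA_{ab}\otimes\overline{\xi_a}$. At each point $\omega$, the scalar matrix $(f_{ab}(\omega))$ and its transpose are contractions. So \eqref{below} gives $\sum_b\|B_b\|^2\le4$ and
\[
\sum_b\|D_b\|^2\le4\int\sum_b\Bigl\|\sum_af_{ab}\overline{\xi_a}\Bigr\|^2d\mu\le4 .
\]
Applying \eqref{below} in each of two tensor factors, we also get
\[
\sum_a\Bigl\|\sum_bB_b\otimes A_{ab}\Bigr\|^2\le16\iint\sum_a\Bigl\|\sum_bf_{ab}(\omega)h_b(\omega')\Bigr\|^2d\mu(\omega)\,d\mu(\omega')\le16 .
\]
Apply \eqref{wick} to $\sum_bB_b\otimes A_{ab}$ and $\Gamma_l\xi_a$, and sum over $a$. We obtain
\begin{equation}\label{sum}
Q=\sum_{\sigma\in S_l}\sum_b\langle P_\sigma(B_b\otimes D_b),\Gamma\rangle+O(1/n),
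\end{equation}
where $\Gamma=\sum_i\Gamma_le_i\otimes e_i\in\C^n\otimes\V^{\otimes l}\otimes\C^n$.

\emph{Estimating the terms.} Number the tensor factors $0,1,\dots,l+1$, and identify $M_n$ with $\C^n\otimes\C^n$. Then $\Gamma$ is $n^{-l/2}$ times a tensor product of $l+1$ \emph{links} $\sum_ie_i\otimes e_i$, one for each pair of consecutive factors. The permutation $\sigma$ places $B_b$ on a set $\mathcal I$ of $j+1$ factors containing $0$. It places $D_b$ on the complement of $\mathcal I$, which contains $l+1$.

Let $m$ be the number of links that join $\mathcal I$ to its complement. This number is odd. Regard $\Gamma$ as a bilinear form between the two groups of factors. A link inside one group contributes a vector of norm $\sqrt n$. A link between the groups contributes the standard pairing of $\C^n$ with $\C^n$, which has norm $1$. The form is the tensor product of these, so its norm is $n^{-l/2}n^{(l+1-m)/2}$. Thus
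\[
|\langle P_\sigma(B_b\otimes D_b),\Gamma\rangle|\le n^{(1-m)/2}\|B_b\|\|D_b\| .
\]
Hence the permutations with $m\ge3$ contribute $O(1/n)$ to \eqref{sum}.

If $m=1$, then $\mathcal I=\{0,\dots,j\}$, and $P_\sigma$ fixes $B_b\otimes D_b$ by symmetry. Cutting the one crossing link gives $\Gamma=\sum_i\Gamma_je_i\otimes\Gamma'_i$ with orthonormal vectors $\Gamma'_i$. Therefore
\[
|\langle B_b\otimes D_b,\Gamma\rangle|\le\|\Gamma_j^*B_b\|\|D_b\| .
\]
By \eqref{wick}, for every $\xi\in\C^n$,
\[
0=\langle h_b,V_j\xi\rangle=j!\,\langle B_b,\Gamma_j\xi\rangle+O(1/n)\|B_b\|\|\xi\| .
\]
So $\|\Gamma_j^*B_b\|=O(1/n)\|B_b\|$, and these permutations also contribute $O(1/n)$.
\end{proof}

\subsection{An approximate intertwining relation}
Let $L$ be odd, and put
\[
H=\Hh_0\oplus\dots\oplus\Hh_L,\qquad\pi(f)=P_HM_f|_H .
\]
The space $H$ is the orthogonal difference of the $\A$-invariant subspaces $\bigoplus_{k\ge0}\Hh_k$ and $\bigoplus_{k>L}\Hh_k$. So $\pi$ is a unital, completely contractive homomorphism on $\A$. It maps the coordinate functions to commuting nilpotent operators.

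Let $R_j:\C^n\oplus\C^n\to\C^n$ be the first coordinate map for even $j$, and the second for odd $j$. Put $c_j=s^{\lfloor j/2\rfloor}$ and
\[
J=\nu\sum_{j=0}^Lc_jV_jR_j:\C^{2n}\to H,\qquad\nu=\Bigl(\sum_{i=0}^{(L-1)/2}s^{2i}\Bigr)^{-1/2}\le1 .
\]
Then $J$ is an isometry. Let $\Delta_0=\diag(1,s)$, and define
\[
\Xi(f)=J^*\pi(f)-\theta_{\Delta_0}(f)J^* .
\]
Note that $\Xi(1)=0$.

\begin{lemma}\label{inter}
We have $\|\Xi\|_\Sigma\le\varepsilon$, where $\varepsilon=L^2C_L/n+\sum_{l>L}l\,c_l$.
\end{lemma}

\begin{proof}
Pointwise on $U(n)\times U(n)$,
\[
U^*R_j^*=R_{j+1}^*W_{j+1}^*W_j,\qquad\Delta_0R_j^*=(c_{j+1}/c_j)R_j^* .
\]
Hence $(U^*\Delta_0)^kR_j^*=(c_{j+k}/c_j)R_{j+k}^*W_{j+k}^*W_j$.

Let $f$ be homogeneous of degree $k\ge1$, let $0\le j\le L$, and put $l=j+k$. Since $\theta_{\Delta_0}(f)=\int f\,(U^*\Delta_0)^kd\mu$, we get
\[
c_j\,\theta_{\Delta_0}(f)R_j^*=c_l\,R_l^*V_l^*M_fV_j .
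\]
Consequently
\[
\Xi(f)\big|_{\Hh_j}=
\begin{cases}
\nu c_lR_l^*V_l^*M_f(I-V_jV_j^*),&l\le L,\\
-\nu c_lR_l^*V_l^*M_fV_jV_j^*,&l>L .
\end{cases}
\]
As a function of $f$, the first expression has completely bounded norm at most $C_L/n$, by Lemma \ref{haar}. The second has completely bounded norm at most $c_l$. Each $l$ arises from at most $l$ pairs $(j,k)$. Summing over all pairs proves the lemma.
\end{proof}

\subsection{The homomorphism}
Let $\N=H\ominus J\C^{2n}$, and use $J$ to identify $H$ with $\C^{2n}\oplus\N$. In this decomposition $\pi=(\pi_{ij})_{i,j=1,2}$, with
\[
\pi_{11}(f)=\theta_{\Delta_0}(f)+\Xi(f)J,\qquad\pi_{12}(f)=\Xi(f)|_{\N}.
\]
Let $S=\diag(1,\kappa)$. Then $SU^*\Delta_0S^{-1}=U^*\Delta$, so $S\theta_{\Delta_0}(f)S^{-1}=\theta_\Delta(f)$. Define the unital homomorphism
\[
\theta(f)=(S\oplus L^{-2}I)\,\pi(f)\,(S\oplus L^{-2}I)^{-1}.
\]
Then $\theta=(\theta_\Delta\oplus\pi_{22})+E$, where
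\[
E(f)=\begin{pmatrix}S\,\Xi(f)JS^{-1}&L^2S\,\Xi(f)|_{\N}\\L^{-2}\pi_{21}(f)S^{-1}&0\end{pmatrix},\qquad E(1)=0 .
\]
Since $\pi(f_k)=0$ for $k>L$, we have $\|\pi_{21}\|_\Sigma\le L$. By Lemma \ref{inter},
\begin{equation}\label{small}
\|E\|_\Sigma\le2\kappa L^2\varepsilon+\frac1L
=\frac{2\kappa L^4C_L}{n}+2\kappa L^2\sum_{l>L}l\,s^{\lfloor l/2\rfloor}+\frac1L .
\end{equation}
This is as small as we wish if we choose first $L$ and then $n$ large.

It remains to check that $\Phi$ is completely contractive. Put
\[
\widetilde E(f)=E(\alpha(f))^*,\qquad\Phi_1(f)=\tfrac12\bigl(\pi_{22}(f)+\pi_{22}(\alpha(f))^*\bigr).
\]
Then
\[
\Phi=(\Phi_0\oplus\Phi_1)+\tfrac12(E+\widetilde E).
\]
Since $K$ is completely contractive and $\alpha$ preserves degrees, $\|\widetilde E\|_\Sigma\le\|E\|_\Sigma$.

The map $\pi_{22}(f)=P_{\N}M_f|_{\N}$ satisfies $\pi_{22}\succeq0$. Moreover $\pi_{22}(\alpha(f))^*=\Lambda(f(r\,\cdot))$, where $\Lambda(f)$ is the compression to $\N$ of multiplication by $f(-G^*,-(\lambda/r)F^*)$. The map $\Lambda$ is well defined because $\lambda<r$. It is unital, and $\Lambda\succeq0$. So Lemma \ref{pert}(b) gives $\Phi_1\succeq\frac{1-r}4\ev$. Together with Lemma \ref{model} and Lemma \ref{pert}(a), this yields
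\[
\Phi\succeq\Bigl(\min\Bigl\{\frac\gamma{16},\frac{1-r}4\Bigr\}-2\|E\|_\Sigma\Bigr)\ev .
\]
The minimum is positive and independent of $L$ and $n$. By \eqref{small}, we can therefore arrange that $\Phi\succeq0$. As $\Phi$ is unital, it is then completely contractive, and $(\A,\theta,\alpha)$ is admissible. Finally, by Lemma \ref{model},
\[
\|\theta\|_{\cb}\ge\|\theta_\Delta\|_{\cb}-\|E\|_{\cb}\ge\kappa-\|E\|_\Sigma .
\]
We may take $\kappa$ arbitrarily close to $(9+4\sqrt2)/7$, and then $\|E\|_\Sigma$ arbitrarily small. This proves Theorem \ref{B}. \qed

\end{document}
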